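\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Conciseness of powers of multilinear commutators]{A short proof that powers of multilinear commutators are concise in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residually finite groups, multilinear commutators, concise words}
\subjclass[2020]{Primary 20F10; Secondary 20E26}

\begin{document}

\begin{abstract}
A word is concise in a class of groups if, in each group of the class where it has finitely many values, these values generate a finite subgroup. Acciarri and Shumyatsky proved that the $q$th power of a multilinear commutator is concise in residually finite groups, first for prime-powers $q$ and later for all $q$. We give a short proof that works for all $q$ at once. Zelmanov's nilpotency theorem for Lie algebras is still used, but the structure theory of soluble-by-finite groups, the results on varieties and the facts on finite simple groups needed in the earlier proofs are not.
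\end{abstract}

\maketitle

\section{Introduction}

Given a group-word $w$ and a group $G$, write $G_w$ for the set of values of $w$ in $G$ and $w(G)$ for the subgroup they generate. One calls $w$ concise in a class of groups if $w(G)$ is finite for each group $G$ of the class in which $G_w$ is finite. Answering a question of P.~Hall, Ivanov \cite{ivanov} found a word that is not concise in the class of all groups. Among the words that are concise there, by a theorem of Wilson \cite{jwilson}, are the multilinear commutators. These are defined recursively: a single variable is one, and so is $[w_1,w_2]$ if $w_1$ and $w_2$ are multilinear commutators with no variable in common. As far as we know, it is still undecided whether some word fails to be concise in residually finite groups (see Segal \cite[p.~15]{Se}).

The purpose of this note is to give a short proof of the following theorem.

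\begin{theorem}\label{main}
Let $w$ be a multilinear commutator and $q$ any positive integer. If $w^q$ has only finitely many values in a residually finite group, then these values generate a finite subgroup.
\end{theorem}

For a prime-power $q$ this is the main theorem of Acciarri and Shumyatsky \cite{AS1}. Their proof first applies a local finiteness theorem from \cite{Shu} to reach a soluble-by-finite group. It then constructs a special normal series in that group, using a double induction for perfect groups together with a theorem of Fern\'andez-Alcober and Morigi \cite{FM}. The same authors removed the restriction on $q$ in \cite{AS2}. There they reduce the problem to virtually pro-$p$ groups and apply results on varieties, which rest on bounds for the generalized Fitting height and on facts about finite simple groups. A second theorem of \cite{AS1} bounds the order of the verbal subgroup when $w$ is a lower central word. That theorem already has an elementary proof, due to Guralnick and Shumyatsky \cite{GS}, and we do not return to it.

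Our proof uses none of these results. Its main point is that no special series is needed. Residual finiteness provides a normal subgroup $K$ of finite index such that every $w$-value of the whole group that lies in $K$ has finite order. Once the largest periodic normal subgroup of $K$ is factored out, the nilpotent normal subgroups of $K$ contain no nontrivial $w$-values. This settles the soluble-by-finite case in a few lines (Proposition \ref{key}).

The other steps adapt known ideas, and are proved in full. The passage to a minimal supplement of $K$, which makes $K$ pronilpotent, follows the reduction in \cite{AS2}. Lemma \ref{finite} and its application to values of the derived words follow the Lie method of \cite{Shu}. Apart from textbook material we quote only two results, Theorems \ref{Z} and \ref{WZ}. The first is Zelmanov's nilpotency theorem. It underlies the earlier proofs as well, and we have not eliminated it.

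Throughout, $[a,b]=a^{-1}b^{-1}ab$. Verbal and derived subgroups are understood abstractly, even when the group is profinite.

\section{Preliminaries}

We will use a classical theorem of Baer \cite{Baer} (see \cite[14.5.2]{rob}): \emph{if $U$ and $V$ are normal subgroups of a group such that $U/C_U(V)$ and $V/C_V(U)$ are finite, then $[U,V]$ is finite.}

The following lemma belongs to the theory of marginal subgroups and goes back to Baer \cite{Baer} and Turner-Smith \cite{TS}; for part (i) see also \cite{Shu2}. One induction gives both parts.

\begin{lemma}\label{marginal}
Let $w=w(x_1,\dots,x_k)$ be a multilinear commutator and $N$ a normal subgroup of a group $G$. Suppose that $w(g_1,\dots,g_k)=1$ whenever some $g_i$ lies in $N$. Then
\begin{itemize}
\item[(i)] $N$ centralizes $w(G)$;
\item[(ii)] if $N$ has finite index in $G$, then $w(G)$ is finite.
\end{itemize}
The hypothesis holds, in particular, if $N$ contains no nontrivial $w$-value of $G$.
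\end{lemma}

\begin{proof}
The last assertion is clear, since a $w$-value with an entry in $N$ lies in $N$. For (i) and (ii) use induction on $k$. If $k=1$, then $N=1$ and both are obvious. Let $w=[w_1,w_2]$, and put $W_i=w_i(G)$ and $C_i=C_G(W_i)$. Note that $w(G)\le [W_1,W_2]$.

A $w_1$-value with an entry in $N$ commutes with every $w_2$-value, so it lies in $C_2$. Hence the hypothesis holds for the word $w_1$ and the subgroup $NC_2/C_2$ of $G/C_2$. By induction $[N,W_1]\le C_2$ and, in case (ii), $W_1C_2/C_2$ is finite. The same is true with the indices $1$ and $2$ interchanged. Thus $[N,W_1,W_2]=[W_2,N,W_1]=1$, and (i) follows from the Three Subgroups Lemma. Part (ii) follows from Baer's theorem applied to $W_1$ and $W_2$.
\end{proof}

The next proposition takes the place of the whole of \cite[Section 2]{AS1}. A related statement for soluble groups is \cite[Lemma 4.2]{Shu}.

\begin{proposition}\label{key}
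Let $w$ be a multilinear commutator and $K$ a normal subgroup of finite index in a group $G$. Suppose that some term of the derived series of $K$ is periodic and that every element of $G_w\cap K$ has finite order. Then $w(G)$ is periodic.
\end{proposition}

\begin{proof}
Let $T$ be the largest periodic normal subgroup of $K$. It is normal in $G$, and the hypotheses pass to $G/T$ because $T\le K$. So we may assume that $K$ is soluble and has no nontrivial periodic normal subgroup.

Let $N\le K$ be a nilpotent normal subgroup of $G$. The elements of finite order in $N$ form a normal subgroup of $K$, so $N$ is torsion-free. By the hypothesis on $G_w\cap K$ and Lemma \ref{marginal}(i),
\begin{equation}\label{star}
G_w\cap N=\{1\}\qquad\text{and}\qquad [w(G),N]=1. \tag{$*$}
\end{equation}

We claim that $S=K\cap w(G)$ is abelian. If not, let $M$ be the last nonabelian term of the derived series of $S$, and note that $M\le w(G)$. Applying \eqref{star} to the abelian subgroup $M'$ gives $[M,M']=1$, so $M$ is nilpotent. Applying \eqref{star} to $M$ now gives $[M,M]=1$, a contradiction.

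Hence \eqref{star} applies to $S$, and $G_w\cap K=G_w\cap S=\{1\}$. By Lemma \ref{marginal}(ii), $w(G)$ is finite.
\end{proof}

\section{Proof of the main result}

We begin with the two results on Lie algebras that we quote. By a commutator in elements $a_1,\dots,a_m$ of a group or a Lie algebra we mean any member of the smallest subset that contains the $a_i$ and is closed under commutation.

\begin{theorem}[Zelmanov {\cite[Theorem 1.1]{Ze}}]\label{Z}
Let $L$ be a Lie algebra over a field, generated by $a_1,\dots,a_m$. If $L$ satisfies a nontrivial polynomial identity and every commutator in $a_1,\dots,a_m$ is ad-nilpotent, then $L$ is nilpotent.
\end{theorem}

Fix a prime $p$. For a group $H$, let $\Delta$ be the augmentation ideal of $\mathbb F_pH$ and form the graded associative algebra
\[
A(H)=\bigoplus_{n\ge0}\Delta^n/\Delta^{n+1}.
\]
Let $L_p(H)$ be the Lie subalgebra of $A(H)$ generated by $\Delta/\Delta^2$. This is the usual Lie algebra generated by the first factor of the Zassenhaus series $D_n=H\cap(1+\Delta^n)$, with $gD_{n+1}$ identified with $g-1+\Delta^{n+1}$.

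\begin{theorem}[Wilson and Zelmanov {\cite[Theorem 1]{WZ}}]\label{WZ}
If a group $H$ satisfies a nontrivial law, then $L_p(H)$ satisfies a nontrivial polynomial identity.
\end{theorem}

The following consequence is well known to specialists.

\begin{lemma}\label{finite}
Let $H=\langle a_1,\dots,a_m\rangle$ be residually a finite $p$-group. If $H$ satisfies a nontrivial law and all commutators in $a_1,\dots,a_m$ have finite order, then $H$ is finite.
\end{lemma}

\begin{proof}
The elements $\bar a_i=a_i-1+\Delta^2$ span $\Delta/\Delta^2$, so they generate both the unital algebra $A(H)$ and the Lie algebra $L_p(H)$. Let $c$ be a Lie commutator of weight $n$ in the $\bar a_i$, and let $\rho$ be the corresponding group commutator in the $a_i$. The identity
\[
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr)
\]
shows by induction that $\rho-1\in\Delta^n$ and $c=\rho-1+\Delta^{n+1}$. The order $r$ of $\rho$ is a power of $p$, so $(\rho-1)^r=0$. Hence $c^r=0$ and $(\operatorname{ad}c)^r=\operatorname{ad}(c^r)=0$.

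By Theorems \ref{WZ} and \ref{Z}, $L_p(H)$ is nilpotent. It therefore has a finite basis $c_1,\dots,c_s$ consisting of commutators in the $\bar a_i$. Being an image of the universal enveloping algebra of $L_p(H)$, the algebra $A(H)$ is spanned by the monomials $c_1^{i_1}\cdots c_s^{i_s}$. Each $c_j$ is nilpotent, so $d=\dim A(H)$ is finite.

Let $P$ be a finite $p$-group that is a quotient of $H$. Then $A(P)$ is a quotient of $A(H)$, and $\dim A(P)=|P|$ because the augmentation ideal of $\mathbb F_pP$ is nilpotent. Thus $|P|\le d$ for every such $P$, and so $|H|\le d$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Put $v=w^q$, and let $G$ be a residually finite group with $G_v$ finite. By continuity, the profinite completion of $G$ has the same $v$-values as $G$, so we may assume that $G$ is profinite. Choose an open normal subgroup $K$ such that distinct $v$-values lie in distinct cosets of $K$. As $1\in G_v$, we have $G_v\cap K=\{1\}$, and therefore
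\begin{equation}\label{order}
x^q=1\quad\text{for all } x\in G_w\cap K. \tag{$**$}
\end{equation}

We first arrange that $K$ is pronilpotent. By compactness and Zorn's lemma there is a closed subgroup $H$ minimal subject to $HK=G$. Every $v$-value of $G$ is congruent modulo $K$ to a $v$-value of $H$, and hence equal to it. So we may replace $G$ and $K$ by $H$ and $H\cap K$, after which no proper closed subgroup of $G$ supplements $K$. If $K_p$ is a Sylow $p$-subgroup of $K$, the Frattini argument gives $G=N_G(K_p)K$, so $K_p$ is normal in $G$. Consequently $K$ is the Cartesian product of the pro-$p$ groups $K_p$ (see \cite[Section 2.3]{RZ} for profinite Sylow theory).

Next we show that $K^{(k)}$ is periodic, where $k$ is the number of variables in $w$. Put
\[
X_0=K,\qquad X_{i+1}=\{[a,b] : a,b\in X_i\}.
\]
Then $X_i$ generates $K^{(i)}$ and $X_{i+1}\subseteq X_i$, so each $X_i$ is closed under commutation. Moreover $X_k\subseteq G_w$. This is clear for $k=1$, and if $w=[w_1,w_2]$ it follows from the inclusion $X_{k-1}\subseteq G_{w_1}\cap G_{w_2}$ given by induction.

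Any element of $K^{(k)}$ lies in a subgroup $B=\langle a_1,\dots,a_m\rangle$ with $a_i\in X_k$. By \eqref{order}, all commutators in $a_1,\dots,a_m$ have order dividing $q$, and $B$ satisfies the nontrivial law $v\equiv1$. The projection of $B$ to $K_p$ is thus finite for every $p$, by Lemma \ref{finite}, and trivial unless $p$ divides $q$. Hence $B$ is finite, and $K^{(k)}$ is periodic.

In view of \eqref{order}, Proposition \ref{key} now shows that $w(G)$ is periodic. So $G_v$ is a finite, conjugation-invariant set of elements of finite order. By Dicman's lemma \cite[14.5.7]{rob}, such a set generates a finite subgroup.
\end{proof}

\end{document}
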